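\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,url}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\newcommand{\del}{\!\setminus\!}
\newcommand{\dcon}{/\!\!/}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\es}{\varnothing}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\PG}{PG}

\title{Seymour's Decomposition Theorem for Infinite Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every tame matroid whose finite minors are regular has a
tree-decomposition over $1$-, $2$- and $3$-sums in which each torso is graphic,
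cographic or isomorphic to $R_{10}$. The matroid may have any cardinality, and need
not be finitary or cofinitary. This answers the question of whether Seymour's
decomposition theorem extends to infinite matroids. The main step is a theorem on
limits of chains of separations, valid in all matroids, which we derive from the
theory of skewness and local connectivity of Ehatamm, Nelson and Rivera Oma\~na.
\end{abstract}
\maketitle

\section{Introduction}

Seymour \cite{seymour} proved that every finite regular matroid can be assembled from
graphic matroids, cographic matroids and copies of $R_{10}$ by $1$-, $2$- and
$3$-sums. The proof finds one separation at a time, and stops because the pieces get
smaller. In an infinite matroid there is no reason for such a process to stop, or
even to produce a tree.

The classes that appear in Seymour's theorem all have established infinite versions.
Throughout, matroids may be infinite, in the sense of \cite{bdkpw}.

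\begin{definition}
A matroid is \emph{tame} if each of its circuits has finite intersection with each of
its cocircuits. It is \emph{regular} (respectively \emph{graphic}, \emph{cographic})
if it is tame and all its finite minors are regular (respectively graphic, cographic).
\end{definition}

Finitary and cofinitary matroids are tame. Bowler and Carmesin \cite{bc} showed that a
tame matroid is regular exactly when it has a thin sums representation over every
field. Bowler, Carmesin and Christian \cite{bcc} showed that the graphic matroids are
those that come from graph-like spaces.

Problem 2.1 of the Hamburg lists of open problems on infinite matroids \cite{op} asks
whether Seymour's theorem extends to tame matroids: does every infinite regular
matroid have a tree-decomposition over $3$-sums whose torsos are graphic, cographic,
$R_{10}$ or $R_{12}$? We show that it does, and that $R_{12}$ is not needed.

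\subsection*{Tree-Decompositions}

A \emph{tree-decomposition} of a matroid $M$ on $E$ is a pair $(T,\tau)$, where $T$ is
a tree, possibly infinite, and $\tau\colon E\to V(T)$ is a function. Removing an edge
of $T$ partitions $E$ into the two \emph{sides} of that edge. The \emph{branches} at a
node $t$ are the preimages under $\tau$ of the components of $T-t$. To form a torso,
we shrink each branch to a copy of the guts of its separation. We write $\lambda$ for
the connectivity function of Bruhn and Wollan \cite{bw}, so a $3$-separation has
$\lambda\le 2$.

\begin{definition}
Let $F\subseteq E$ satisfy $\lambda_M(F)\le 2$. A \emph{marker} for $F$ is a partition
$(C,D,\Delta)$ of $F$ such that $\lambda_{M/C\del D}(\Delta)=\lambda_M(F)$, and
$\Delta$ is empty, a single element, or a triangle of $M/C\del D$, according to whether
$\lambda_M(F)$ is $0$, $1$ or $2$.
\end{definition}

\begin{definition}
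A tree-decomposition \emph{over $3$-sums} is a tree-decomposition together with a
marker for each side of each edge. Its \emph{torso} at a node $t$ is the minor of $M$
obtained by contracting $C$ and deleting $D$ for the marker $(C,D,\Delta)$ of every
branch at $t$.
\end{definition}

If $M$ is finite and binary, then $\Delta$ is a copy of the set of nonzero vectors
spanned by both $F$ and $E-F$. Each edge of $T$ then expresses $M$ as a $1$-, $2$- or
$3$-sum in the usual sense, and $M$ is the iterated sum of its torsos. Our main result
is the following.

\begin{theorem}\label{main}
Every regular matroid $M$ has a tree-decomposition over $3$-sums in which each torso
is graphic, cographic or isomorphic to $R_{10}$.

If $M$ is $3$-connected and not isomorphic to $R_{10}$, then the decomposition can be
chosen so that each torso is graphic or cographic, and each side of each edge has
connectivity two and at least four elements.
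\end{theorem}

\subsection*{Chains}

Compactness shows that a $3$-connected regular matroid that is not graphic, cographic
or $R_{10}$ has a useful $3$-separation. The difficulty is to arrange such separations
in a tree. In the finite-cycle matroid of $K_{3,\aleph_0}$, for instance, there are
nested $3$-separations ordered like the rationals. We therefore need to understand
the limit of a chain of separations.

Our tools for this come from Ehatamm, Nelson and Rivera Oma\~na \cite{enr}. They
replace rank equations by the existence of \emph{mutual bases}, and obtain notions of
skewness and local connectivity $\sqcap$ that obey the usual identities in every
matroid. With these we prove that the connectivity of a limit is already accounted for
at some stage of the chain, partly in $M$ and partly in $M^*$. We write $\sqcap^*_M$
for $\sqcap_{M^*}$.

\begin{theorem}\label{chain}
Let $k\in\mathbb N$, and let $\cO$ be a nonempty chain of sets in a matroid $M$ with
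$\lambda_M(O)\le k$ for all $O\in\cO$. Let $L=E(M)-\bigcup\cO$. Then some $O\in\cO$
satisfies
\[\lambda_M(L)\le\sqcap_M(O,L)+\sqcap^*_M(O,L).\]
\end{theorem}

When $L=\{e\}$, this says that if $e$ is spanned by every tail $E(M)-O-\{e\}$, then
$e$ is spanned by some $O\in\cO$. It can be compared with the axiom of \cite{enr} that
the flats spanning $e$ are closed under intersections of modular chains. Here the
tails need not be modular, and bounded connectivity is assumed instead.

Theorem~\ref{chain} does not require tameness. We use tameness to pass to finite
minors, and we do not know whether this can be avoided.

\begin{problem}
Does Theorem~\ref{main} have an analogue for matroids that are not tame, but whose
finite minors are all regular?
\end{problem}

\subsection*{Earlier Work}

The closest result that we know is due to Aigner-Horev, Diestel and Postle \cite{adp}.
They decompose every connected matroid along $2$-separations into circuits, cocircuits
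and $3$-connected torsos, and their proof also has to rule out limits. Our
construction treats $2$- and $3$-separations together, and so reproves the existence of
their decomposition for regular matroids. Already for $2$-separations, the torsos
determine the matroid only together with information at the ends of the tree
\cite{bcp}. We do not study the corresponding reconstruction problem for $3$-sums.

For finite matroids, versions of Seymour's theorem in the form of a single tree were
given by Dinitz and Kortsarz \cite{dk} and by Aprile and Fiorini \cite{af}. The
configurations that we meet at limits are the paddles, copaddles and spike-like
flowers of Oxley, Semple and Whittle \cite{osw}. Infinite flowers have been studied by
Elm and Heine, but we use no results on flowers.

\section{Preliminaries}

We write $E$ for $E(M)$, and omit subscripts when the matroid is $M$. Ranks and
cardinalities take values in $\mathbb N\cup\{\infty\}$. Minors are labelled, unless we
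speak of isomorphism. Every matroid is the direct sum of its components \cite{bw}. For
$j\in\{1,2\}$, a matroid is \emph{$(j+1)$-connected} if
$\lambda(X)\ge\min(|X|,|E-X|,j)$ for all $X\subseteq E$. For disjoint sets $X$ and $Y$,
we let $\kappa(X,Y)$ be the minimum of $\lambda(Z)$ over $X\subseteq Z\subseteq E-Y$.

\subsection*{Local connectivity}

The \emph{nullity} of $X$ is $n(X)=r^*(M|X)$. If $I$ and $J$ are bases for $X$ and $Y$,
then $\sqcap(X,Y)=|I\cap J|+n(I\cup J)$, and $\lambda(X)=\sqcap(X,E-X)$. Disjoint sets
are \emph{skew} if they have a mutual basis, that is, an independent set containing a
basis for each. They are \emph{coskew} if they are skew in $M^*$. The matroid
$M\dcon X$ is $M/X$ with the elements of $X$ restored as loops. The next lemma collects
results from Sections 4 and 11 of \cite{enr}.

\begin{lemma}\label{enr}
Let $X,Y,Z$ be sets in a matroid $M$.
\begin{enumerate}[(i)]
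\item $\sqcap(X,Y)$ is symmetric and monotone. It is unchanged by taking closures and
by deleting elements outside $X\cup Y$.
\item $\sqcap(X,Y)=n_{M\dcon Y}(I)$ for each basis $I$ of $X$. Hence
$r(X)=\sqcap(X,Y)+r_{M\dcon Y}(X)$.
\item\label{rule} $\sqcap(X\cup Y,Z)=\sqcap(X,Z)+\sqcap_{M\dcon X}(Y,Z)$. If $X$ is
disjoint from $Y\cup Z$, then $M\dcon X$ may be replaced by $M/X$.
\item If $X$ and $Y$ are disjoint, then the following are equivalent: they are skew;
$\sqcap(X,Y)=0$; no circuit in $X\cup Y$ meets both; $(M/X)|Y=M|Y$.
\item $\lambda_M=\lambda_{M^*}$.
\end{enumerate}
\end{lemma}

We use these facts freely, along with three consequences. Let $(X,Y,Z)$ be a partition
of $E$. Since $(M/X)^*=M^*\del X$, we have
\begin{equation}\label{split}
\lambda(Z)=\sqcap(X,Z)+\lambda_{M/X}(Z)=\sqcap(X,Z)+\sqcap^*(Y,Z).
\end{equation}
In particular $\lambda$, and hence $\kappa$, cannot increase when we take a minor.
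Expanding each of $\lambda(X)$, $\lambda(Y)$ and $\lambda(Z)$ by \eqref{split} gives
\begin{equation}\label{sum}
\lambda(X)+\lambda(Y)=\lambda(X\cup Y)+\sqcap(X,Y)+\sqcap^*(X,Y).
\end{equation}
Finally, for any sets $X,Y,Z$ we have
$\sqcap(Y,Z)\le\sqcap(X\cup Z,Y)=\sqcap(X,Y)+\sqcap_{M\dcon X}(Y,Z)$, and so
\begin{equation}\label{common}
\sqcap(X,Z)+\sqcap(Y,Z)\le\sqcap(X\cup Y,Z)+\sqcap(X,Y).
\end{equation}

\subsection*{Regular matroids}

Each circuit of $M/C\del D$ has the form $K-C$ for a circuit $K$ of $M$ that avoids
$D$. Conversely, each such set $K-C$ is a union of circuits of $M/C\del D$. It follows
that tameness and regularity are preserved by taking minors. In a tame matroid with no
$U_{2,4}$-minor, every circuit meets every cocircuit in an even number of elements
\cite{bc}.

We need two results on finite matroids. The first is Tutte's linking theorem
\cite{tutte}: if $X$ and $Y$ are disjoint sets in a finite matroid, then some minor on
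$X\cup Y$ has $\lambda(X)=\kappa(X,Y)$. The second is the core of Seymour's proof
\cite{seymour}; see also \cite[Chapter 13]{oxley}.

\begin{theorem}\label{seymour}
\begin{enumerate}[(i)]
\item A finite $3$-connected regular matroid is graphic, cographic, isomorphic to
$R_{10}$, or has a minor isomorphic to $R_{12}$.
\item The ground set of $R_{12}$ has a partition $(X_0,Y_0)$ into sets of rank four,
such that $\kappa_N(X_0,Y_0)=2$ for every finite regular matroid $N$ with $R_{12}$ as a
minor.
\end{enumerate}
\end{theorem}

\section{Chains}

In this section we prove Theorem~\ref{chain}. The idea is to remove initial segments
until the distant parts of the chain are skew in both $M$ and $M^*$, and then to split
the chain into alternate blocks.

\begin{proof}[Proof of Theorem~\ref{chain}]
We use induction on $k$. If $\cO$ has a greatest member $O$, then
$\lambda(L)=\sqcap(O,L)$, so we may assume that it has none.

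\begin{claim}\label{far}
We may assume that for each $O_0\in\cO$, there is some $O\in\cO$ containing $O_0$ such
that $O_0$ is both skew and coskew to $E-O$.
\end{claim}
\begin{subproof}
Both properties persist when $O$ is enlarged, and the theorem is self-dual. So if the
statement fails, we may assume that some $O_0\in\cO$ has $\sqcap(O_0,E-O)\ge1$ for all
$O\in\cO$ containing $O_0$. Let $M'=M/O_0$. By \eqref{split}, each such $O$ satisfies
$\lambda_{M'}(O-O_0)\le k-1$. By induction, one of them satisfies
\[\lambda_{M'}(L)\le\sqcap_{M'}(O-O_0,L)+\sqcap^*_{M'}(O-O_0,L).\]
The last term equals $\sqcap^*_M(O-O_0,L)$, which is at most $\sqcap^*_M(O,L)$. Adding
$\sqcap_M(O_0,L)$ to both sides and using Lemma~\ref{enr}(\ref{rule}) gives the
theorem.
\end{subproof}

We define sets $Q_\alpha$ by transfinite recursion. Let $Q_0=\es$, and take unions at
limit ordinals. If $Q_\alpha\ne\bigcup\cO$, then some member of $\cO$ contains
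$Q_\alpha$, because $\cO$ is a chain. By \ref{far}, we can then choose
$Q_{\alpha+1}\in\cO$ properly containing $Q_\alpha$, so that $Q_\alpha$ is skew and
coskew to $E-Q_{\alpha+1}$. The recursion reaches $\bigcup\cO$ at some ordinal
$\theta$, which is a limit since $\cO$ has no greatest member.

For $\alpha<\theta$, let $P_\alpha=Q_{\alpha+1}-Q_\alpha$. Let $X$ be the union of the
$P_\alpha$ with $\alpha$ even, and $Y$ be the union of those with $\alpha$ odd. Suppose
that a circuit $K\subseteq X\cup L$ meets some $P_\alpha$. Then $K$ avoids
$P_{\alpha+1}$, so it lies in the union of the skew sets $Q_{\alpha+1}$ and
$E-Q_{\alpha+2}$. Hence $K\subseteq Q_{\alpha+1}$, and $K$ avoids $L$. Thus $X$ is skew
to $L$. The same argument in $M^*$ shows that $Y$ is coskew to $L$. Now \eqref{split}
gives $\lambda(L)=\sqcap(X,L)+\sqcap^*(Y,L)=0$, as required.
\end{proof}

\section{Finite Minors}

This section transfers Theorem~\ref{seymour} to infinite matroids. The argument for
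our first lemma is the one that underlies the method of Bowler and Carmesin \cite{bc}.

\begin{lemma}\label{directed}
Let $N_1,\dotsc,N_m$ be finite minors of a tame matroid $M$, and let $Z\subseteq E$ be
finite. Then $M$ has a finite minor $N$ with $Z\subseteq E(N)$ that has each $N_i$ as a
minor.
\end{lemma}
\begin{proof}
Write $N_i=M/C_i\del D_i$. Extend each circuit of each $N_i$ to a circuit of $M$ using
elements of $C_i$, and each cocircuit to a cocircuit of $M$ using elements of $D_i$. By
tameness, some finite set $F$ contains $Z$, every $E(N_i)$, and every intersection of a
chosen circuit with a chosen cocircuit. Let $N$ be the minor on $F$ obtained by
contracting the elements outside $F$ that lie in chosen circuits, and deleting the
other elements outside $F$.

No element of a chosen circuit is deleted, and no element of a chosen cocircuit is
contracted. Hence, if $N_i'=N/(C_i\cap F)\del(D_i\cap F)$, then each circuit of $N_i$
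is a union of circuits of $N_i'$, and each cocircuit of $N_i$ is a union of cocircuits
of $N_i'$. So each of $N_i$ and $N_i'$ is a quotient of the other, and they are equal.
\end{proof}

\begin{lemma}\label{compact}
Let $M$ be a tame matroid, and let $j\in\mathbb N$.
\begin{enumerate}[(i)]
\item\label{witness} If $\lambda(X)\ge j$, then $M$ has a minor $N$ with exactly $j$
elements in each of $X$ and $E-X$, such that $\lambda_N(X\cap E(N))=j$.
\item\label{union} The union of a chain of sets with $\lambda\le j$ has $\lambda\le j$.
\item\label{kappa} If $X_0$ and $Y_0$ are disjoint and finite, then $\kappa_M(X_0,Y_0)$
is the maximum of $\kappa_N(X_0,Y_0)$ over the finite minors $N$ containing
$X_0\cup Y_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I$ and $J$ be bases for $X$ and $E-X$, and choose $J'\subseteq J$ so that
$I\cup J'$ is a basis of $M$. Then $|J-J'|=\lambda(X)$; let $Y$ be a $j$-element subset
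of $J-J'$. In $(M/J')|(I\cup Y)$, the set $I$ is a basis and $Y$ is independent, so
there is a basis $Y\cup I'$ with $I'\subseteq I$ and $|I-I'|=j$. Contracting $I'$ gives
(\ref{witness}).

The union of a chain agrees with one of its members on any given finite set, so
(\ref{witness}) implies (\ref{union}).

For (\ref{kappa}), let $\ell$ be the maximum in question, which is at most
$\kappa_M(X_0,Y_0)$ and is finite. For each finite minor $N$, consider the sets $X$
with $X_0\subseteq X\subseteq E-Y_0$ and $\lambda_N(X\cap E(N))\le\ell$. They form a
closed subset of the compact space $2^E$. By Lemma~\ref{directed}, any finitely many of
these closed subsets have a common point. So some $X$ lies in all of them, and
$\lambda_M(X)\le\ell$ by (\ref{witness}).
\end{proof}

\begin{lemma}\label{threeconn}
Let $M$ be a tame $3$-connected matroid, and let $Z\subseteq E$ be finite with
$|Z|\ge4$. Let $N_1,\dotsc,N_m$ be connected minors of $M$, each with at least two
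elements and with ground set contained in $Z$. Then $M$ has a finite $3$-connected
minor that contains $Z$ and has each $N_i$ as a minor.
\end{lemma}
\begin{proof}
By Lemmas~\ref{directed} and~\ref{compact}(\ref{kappa}), there is a finite minor $N$
that contains $Z$, has each $N_i$ as a minor, and satisfies
\begin{equation}\label{anchor}
\lambda_N(S)\ge\min(|S\cap Z|,|Z-S|,2)\quad\text{for all }S\subseteq E(N).
\end{equation}
Choose $N$ as small as possible. Since $Z$ lies in one component, $N$ is connected.

Suppose that $(X,Y)$ is a $2$-separation of $N$. By \eqref{anchor}, we may assume that
$X\cap Z\subseteq\{x\}$ for some $x\in X$. Write $N$ as the $2$-sum of connected
matroids $N_X$ and $N_Y$ with basepoint $p$. Let $N'$ be $N_Y$ with $p$ renamed as $x$,
so $N'$ is a proper minor of $N$. If $x\in S\subseteq E(N')$, then
$\lambda_{N'}(S)=\lambda_N(S\cup X)$, so $N'$ satisfies \eqref{anchor}.

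In passing from $N$ to $N_i$, the matroid $N_X$ is reduced to a matroid on $\{p\}$ or
on $\{p,x\}$. In the first case, $N_i$ is a minor of $N'/x$ or $N'\del x$. In the
second, $\{p,x\}$ is a parallel pair, since $x$ is not a loop or coloop of $N_i$. So
$N_i$ is a minor of $N'$ in both cases, contrary to the choice of $N$.
\end{proof}

\begin{corollary}\label{basic}
Let $M$ be a $3$-connected regular matroid that is not graphic, cographic or isomorphic
to $R_{10}$. Then $E$ has a partition $(X,Y)$ with $\lambda(X)\le2$ and
$r(X),r(Y)\ge4$.
\end{corollary}
\begin{proof}
We first show that $M$ has an $R_{12}$-minor. For finite $M$, this is
Theorem~\ref{seymour}(i). Otherwise, Lemma~\ref{threeconn} gives a finite $3$-connected
minor with at least eleven elements that is neither graphic nor cographic, and we apply
Theorem~\ref{seymour}(i) to that minor.

Let $(X_0,Y_0)$ be the partition of this copy of $R_{12}$ from
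Theorem~\ref{seymour}(ii). By Lemma~\ref{directed}, each finite minor of $M$ is a minor
of a finite minor that has this copy as a minor. Hence $\kappa_M(X_0,Y_0)\le2$ by
Lemma~\ref{compact}(\ref{kappa}).
\end{proof}

\section{Markers}

We now show that markers exist, and that using infinitely many of them at once
preserves local connectivity.

\begin{lemma}\label{tight}
Let $N=M/C\del D$, let $F\subseteq E$, and let $\Delta=F\cap E(N)$. Suppose that
$\lambda_N(\Delta)=\lambda_M(F)<\infty$. Then $C\cap F$ is skew to $E-F$, the set
$D\cap F$ is coskew to $E-F$, and $N|\Delta=(M/(C\cap F))|\Delta$.

In particular, $(C\cap F,D\cap F,\Delta)$ is a marker for $F$ if $\lambda_M(F)=1$ and
$|\Delta|=1$, or if $\lambda_M(F)=2$ and $\Delta$ is a triangle of $N$.
\end{lemma}
\begin{proof}
The separation has the same connectivity in every minor between $M$ and $N$. So the
first two statements follow from \eqref{split} and its dual. By symmetry, $C-F$ is skew
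to $F$, so contracting it does not change $M|F$. This gives the remaining statements.
\end{proof}

Let $\langle F_i:i\in I\rangle$ be disjoint sets in $M$ with markers
$(C_i,D_i,\Delta_i)$. Let $C=\bigcup_iC_i$ and $D=\bigcup_iD_i$, and call $H=M/C\del D$
the \emph{torso} of the family. The \emph{parts} of the family are the sets $F_i$ and
the singletons outside their union. For a union of parts $X$, we write
$\wt X=X\cap E(H)$. When the $F_i$ are the branches at a node $t$, we speak of the
\emph{parts at $t$}.

\begin{lemma}\label{torso}
If $\lambda(F_i)=2$, then $\Delta_i$ is a triangle of $H$. If $X$ and $Y$ are disjoint
unions of parts, then
\[\sqcap_H(\wt X,\wt Y)=\sqcap_M(X,Y)\quad\text{and}\quad
\sqcap^*_H(\wt X,\wt Y)=\sqcap^*_M(X,Y).\]
In particular, $\lambda_H(\wt X)=\lambda_M(X)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{tight}, each $C_i$ is skew to $E-F_i$. Let $W$ be a union of parts. A
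circuit in $(C\cap W)\cup(E-W)$ that meets some $C_i\subseteq W$ lies in
$C_i\cup(E-F_i)$, and therefore lies in $C_i$. So $C\cap W$ is skew to $E-W$. Dually,
$D\cap W$ is coskew to $E-W$. Taking $W=E-F_i$ shows that
$H|\Delta_i=(M/C_i)|\Delta_i$, which gives the first statement.

Let $Z=E-X-Y$. Since $C\cap Z$ is skew to $X\cup Y$, the matroid $H\del\wt Z$ is
obtained from $M\del Z$ by contracting $C\cap X$ and $C\cap Y$, and then deleting
$D\cap X$ and $D\cap Y$. By Lemma~\ref{enr}(\ref{rule}), skewness of a set $A$ to a set
$B$ persists when elements of $B$ are deleted or contracted. Hence, at each of these
four steps, the set being removed is skew (if contracted) or coskew (if deleted) to what
remains of the opposite side. By \eqref{split}, no step changes the connectivity between
the two sides. So $\sqcap_H(\wt X,\wt Y)=\sqcap_M(X,Y)$. The argument for $\sqcap^*$ is
dual.
\end{proof}

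The next lemma is essentially Seymour's result \cite[(4.1)]{seymour} that the parts of
a $3$-sum are minors. We include a proof because we need to know which elements are
removed.

\begin{lemma}\label{finitemarker}
Let $F$ be a set in a finite binary matroid $N$ with $|F|\ge4$ and $\lambda_N(F)=2$. If
$\lambda_N(X)\ge\min(|X|,2)$ for all $X\subseteq F$, then $F$ has a marker.
\end{lemma}
\begin{proof}
We use induction on $|F|$. Suppose first that some proper subset $X$ of $F$ has
$\lambda_N(X)=2$, and either is a triangle or has at least four elements. Then $X$ has
a marker $(C,D,\Delta)$, trivially or by induction. Lemma~\ref{torso} gives
$\kappa_{N/C\del D}(\Delta,E(N)-F)=2$. So Tutte's linking theorem gives a minor of
$N/C\del D$ on $\Delta\cup(E(N)-F)$ with $\lambda(\Delta)=2$. By Lemma~\ref{tight},
$\Delta$ is still a triangle there, and so $F$ has a marker.

We may thus assume that there is no such $X$. Then $F$ contains no circuit with at most
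three elements, and no cocircuit with at most two. Let $f\in F$.

Suppose that $|F|=4$, so $r_N(F)+r^*_N(F)=6$. Neither $N|F$ nor $N^*|F$ is $U_{2,4}$, so
both ranks are three. Hence $F$ is a circuit and contains a cocircuit, which by parity
is $F$ itself. Now $F-\{f\}$ is a triangle of $N/f$ with connectivity two, as required.

Suppose that $|F|\ge5$. Then $\lambda_N(F-\{f\})\ge3$, so $\lambda_{N/f}(F-\{f\})=2$.
If some $X\subseteq F-\{f\}$ has $\lambda_{N/f}(X)<\min(|X|,2)$, then \eqref{split} gives
$f\in\cl_N(X)$ and $\lambda_N(X)\le2$. Our assumption forces $|X|=3$. But then
$X\cup\{f\}$ is a proper four-element subset of $F$ with connectivity two, a
contradiction. So induction applies to $F-\{f\}$ in $N/f$.
\end{proof}

For $j\in\{1,2\}$, call a set $F$ \emph{$j$-large} if $\lambda(F)=j$ and both $F$ and
$E-F$ have at least $2j$ elements.

\begin{corollary}\label{markers}
Let $j\in\{1,2\}$. In a $(j+1)$-connected regular matroid, every $j$-large set $F$ has
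a marker.
\end{corollary}
\begin{proof}
For $j=1$, apply Lemmas~\ref{compact}(\ref{witness}) and~\ref{tight}. For $j=2$,
Lemma~\ref{threeconn} gives a finite $3$-connected minor $N$ with at least four
elements in each of $F$ and $E-F$. Apply Lemma~\ref{finitemarker} to $F\cap E(N)$, and
then apply Lemma~\ref{tight}.
\end{proof}

\section{Decompositions}

Throughout this section, $j\in\{1,2\}$, and $M$ is a $(j+1)$-connected regular matroid.
We write \emph{large} for $j$-large. We first sharpen Theorem~\ref{chain}, showing that
one of its two terms suffices.

\begin{lemma}\label{regchain}
Let $\cO$ be a nonempty chain of sets with $\lambda\le j$ that has no greatest member,
and let $L=E-\bigcup\cO$. Then some $O\in\cO$ satisfies $\sqcap(O,L)=\lambda(L)$ or
$\sqcap^*(O,L)=\lambda(L)$.
\end{lemma}
\begin{proof}
Suppose not. We have $\lambda(L)\le j$ by Lemma~\ref{compact}(\ref{union}), and
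$\sqcap(O,L)$ and $\sqcap^*(O,L)$ are monotone in $O$ and at most $\lambda(L)$. So
Theorem~\ref{chain} forces $j=\lambda(L)=2$, and
\[\sqcap(O,L)=\sqcap^*(O,L)=1\]
for all sufficiently late $O\in\cO$. Discard the other members of $\cO$.

\begin{claim}\label{block}
For each $O_0\in\cO$, there is some $O\in\cO$ containing $O_0$ such that
$|O-O_0|\ge4$ and $\sqcap(O-O_0,L)=\sqcap^*(O-O_0,L)=1$.
\end{claim}
\begin{subproof}
Let $M'=M\del O_0$. By \eqref{split} we have $\lambda_{M'}(L)=1$. By
Lemma~\ref{enr}(\ref{rule}) in $M^*$, we have $\sqcap^*_{M'}(O-O_0,L)=0$ for all
$O\in\cO$ containing $O_0$. Theorem~\ref{chain}, applied in $M'$ to the sets $O-O_0$,
therefore gives $\sqcap(O-O_0,L)=1$ for all sufficiently late $O$. The dual argument
gives the same for $\sqcap^*$.
\end{subproof}

Choose $O_1\in\cO$ with $|O_1|\ge4$. Obtain $O_2$ from $O_1$, and $O_3$ from $O_2$,
using \ref{block}. Let
\[(P_1,P_2,P_3,P_4)=(O_1,\;O_2-O_1,\;O_3-O_2,\;E-O_3).\]
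The set $P_4$ is infinite and contains $L$.

\begin{claim}
Each $P_a$ is large. For $a\ne b$, we have $\sqcap(P_a,P_b)=1$ and
$\lambda(P_a\cup P_b)=2$.
\end{claim}
\begin{subproof}
Applying \eqref{sum} to the pairs $(O_1,E-O_2)$ and $(O_2,E-O_3)$ gives
$\lambda(P_2),\lambda(P_3)\le2$. By $3$-connectivity, all four sets are large.

For $a\le3$, we have $\sqcap(P_a,P_4)\ge\sqcap(P_a,L)=1$. For distinct $a,b\le3$, we
have $\sqcap(P_a\cup P_b,L)\le\sqcap(O_3,L)=1$, so \eqref{common} gives
$\sqcap(P_a,P_b)\ge1$. The same bounds hold for $\sqcap^*$. By \eqref{sum},
\[\lambda(P_a\cup P_b)+\sqcap(P_a,P_b)+\sqcap^*(P_a,P_b)=4\]
for all $a\ne b$. The three terms are at least $2$, $1$ and $1$, so equality holds in
each bound.
\end{subproof}

By Corollary~\ref{markers}, the sets $P_a$ have markers; let $H$ be their torso. By
Lemma~\ref{torso}, $H$ is a finite binary matroid partitioned into four triangles
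$\Delta_a$. Any two of them have a union of rank three and connectivity two, so
$r(H)=4$. Each has connectivity two, so it is spanned by the other three.

View the triangles as lines of $\PG(3,2)$. They meet pairwise, and no three are
coplanar, so they all pass through one point $p$. Let $x$ be an element of $\Delta_4$
other than $p$. Then $x$ lies in none of the planes spanned by two of
$\Delta_1,\Delta_2,\Delta_3$. In $H/x$, these three triangles are therefore distinct
concurrent lines of $\PG(2,2)$, and so they cover its seven points. Thus $M$ has an
$F_7$-minor, a contradiction.
\end{proof}

We can now construct the tree.

\begin{theorem}\label{decomp}
$M$ has a tree-decomposition in which both sides of each edge are large, and each node
$t$ has one of the following types.
\begin{enumerate}[(A)]
\item There is a branch $F_0$ at $t$ such that each component of $M/F_0$ is either a
branch at $t$, or a subset of $\tau^{-1}(t)$ with fewer than $2j$ elements.
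\item The same holds with $M\del F_0$ in place of $M/F_0$.
\item Every large union of parts at $t$ is a branch at $t$ or the complement of one.
\end{enumerate}
\end{theorem}
\begin{proof}
If no set is large, then a one-node tree will do. Otherwise, for each large set $U$, we
choose a family $\cS(U)$ of disjoint large proper subsets of $U$ by the first of the
following rules that applies.
\begin{enumerate}[(a)]
\item If $M/(E-U)$ is disconnected, take its components with at least $2j$ elements.
\item If $M|U$ is disconnected, take its components with at least $2j$ elements.
\item Otherwise, take a maximal family of disjoint large proper subsets of $U$, where
$\cS\le\cS'$ means that each member of $\cS$ is contained in a member of $\cS'$.
\end{enumerate}
A component $X$ in (a) is coskew to $U-X$, so \eqref{split} gives
$\lambda(X)=\sqcap(X,E-U)\le j$. Hence the sets chosen in (a) are large, and dually so
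are those in (b).

\begin{claim}
A maximal family exists in (c).
\end{claim}
\begin{subproof}
We first show that the union of a nonempty chain $\cO$ of large proper subsets of $U$
is another such set. By Lemma~\ref{compact}(\ref{union}), it is large. If it equals
$U$, then Lemma~\ref{regchain} with $L=E-U$ gives some $O\in\cO$ with $\sqcap(O,L)=j$ or
$\sqcap^*(O,L)=j$. Since $\lambda(O)=j$, it follows from \eqref{split} that $O$ is
coskew or skew to $U-O$. Then (a) or (b) applies to $U$, a contradiction.

Now consider a chain of families. For each element that they cover, take the union of
the members containing that element. Any two of these unions are equal or disjoint, so
they form an upper bound for the chain. The claim follows from Zorn's lemma.
\end{subproof}

Fix a large set $F$, and start with two adjacent nodes labelled $F$ and $E-F$.
Recursively, give each node $t$ with label $U$ one child for each member of $\cS(U)$,
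labelled by that member, and set $\tau(e)=t$ for each $e\in U-\bigcup\cS(U)$. Let $T$
be the resulting tree.

\begin{claim}
$\tau$ is defined on all of $E$.
\end{claim}
\begin{subproof}
If not, there are labels $U_1,U_2,\dotsc$ with $U_{n+1}\in\cS(U_n)$ for all $n$, whose
intersection $L$ is nonempty. Note that $L$ is a proper subset of each $U_n$. Apply
Lemma~\ref{regchain} to the sets $E-U_n$. By \eqref{split}, either $L$ is coskew to
$U_n-L$ for all large $n$, or $L$ is skew to $U_n-L$ for all large $n$.

In the first case, $L$ is a union of components of $M/(E-U_n)$, so rule (a) applies to
$U_n$. But then $L$ is a proper subset of the component $U_{n+1}$, which is absurd.

In the second case, $L$ is a union of components of $M|U_n$. So rule (c) does not
apply, and rule (b) would give the same contradiction. Hence rule (a) applies to both
$U_n$ and $U_{n+1}$ for large $n$. This is impossible: as $U_{n+1}$ is a component of
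$M/(E-U_n)$, the matroid $M/(E-U_{n+1})$ is connected.
\end{subproof}

The branches at a node with label $U$ are thus $E-U$ and the members of $\cS(U)$. Rules
(a) and (b) give nodes of types (A) and (B). Suppose that rule (c) was used, and let $X$
be a large union of parts. By taking complements, we may assume that $X\subseteq U$. If
$X\ne U$, then replacing the members of $\cS(U)$ inside $X$ by $X$ gives a family that
is at least $\cS(U)$. By maximality, $X\in\cS(U)$. So the node has type (C).
\end{proof}

\section{Torsos}

It remains to identify the torsos. In the next two lemmas, $M$ and $j$ are as in the
previous section, and $H$ is the torso at a node $t$ of the decomposition from
Theorem~\ref{decomp}, with markers given by Corollary~\ref{markers}. Being a minor of
$M$, the matroid $H$ is regular.

\begin{lemma}\label{typeab}
If $t$ has type (A), then $H$ is graphic. If $t$ has type (B), then $H$ is cographic.
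\end{lemma}
\begin{proof}
We start with a sufficient condition for being graphic.

\begin{claim}\label{matrix}
Let $A$ be a finite matrix over $\GF(2)$ in which all but at most two rows have
pairwise disjoint supports of size at most three. Then $A$ represents a graphic matroid.
\end{claim}
\begin{subproof}
By adding zero rows, we may assume that there are exactly two exceptional rows. Let
$\rho$ be any other row. In the exceptional rows, the columns in the support of $\rho$
miss some vector of $\GF(2)^2$. By adding $\rho$ to exceptional rows as needed, we can
arrange that they miss $(1,1)$. Once this is done for every $\rho$, each column has at
most two nonzero entries.
\end{subproof}

Let $\Delta_0=\wt{F_0}$, and let $X$ be one of the components in the definition of the
type. Then $X$ is a union of parts and $|\wt X|\le3$. Moreover
$|\wt X|-\lambda_H(\wt X)\le1$, by Lemma~\ref{torso} and the connectivity of $M$. Since
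\[|\wt X|=\lambda_H(\wt X)+r\bigl(H/(E(H)-\wt X)\bigr)+r^*(H|\wt X),\]
each of the last two terms is at most one. Using Lemma~\ref{torso} again, we conclude
the following. In type (A), the matroid $H/\Delta_0$ is a direct sum of matroids with at
most three elements and rank at most one. In type (B), the matroid $H\del\Delta_0$ is a
direct sum of matroids with at most three elements and corank at most one.

It is enough to consider a finite minor $N$ of $H$ that contains $\Delta_0$. In type
(A), the cocycle space of $N/\Delta_0$ is spanned by disjoint sets of size at most
three. Its codimension in the cocycle space of $N$ is $r_N(\Delta_0)\le2$. So $N$ is
graphic by \ref{matrix}.

In type (B), the cycle space of $N\del\Delta_0$ is spanned by disjoint sets of size at
most three, and has codimension at most $|\Delta_0|$ in the cycle space of $N$. If
$|\Delta_0|=3$, then $\Delta_0$ is a triangle of $H$, so it meets every cocircuit of $N$
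evenly and is a cycle of $N$. Adding it to our disjoint sets lowers the codimension to
at most two. So $N^*$ is graphic by \ref{matrix}.
\end{proof}

\begin{lemma}\label{typec}
Suppose that $t$ has type (C). If $j=1$, then $H$ is $3$-connected. If $j=2$, then $H$
is graphic or cographic, or $H=M\cong R_{10}$.
\end{lemma}
\begin{proof}
Let $j=1$. Each part is reduced to a single element of $H$, so $H$ is connected by
Lemma~\ref{torso}. A $2$-separation of $H$ would give a large union of parts that is
neither a branch nor the complement of one. So $H$ is $3$-connected.

Now let $j=2$. We may assume that $|E|\ge4$, so $H$ has no loops.

\begin{claim}\label{vertical}
Let $(S_1,S_2)$ be a partition of $E(H)$ with $\ell=\lambda_H(S_1)\le2$. Then some $S_a$
has rank at most $\ell$ if $\ell\le1$, and some $S_a$ has rank at most three if
$\ell=2$.
\end{claim}
\begin{subproof}
Move each marker triangle into the set that contains at least two of its elements. This
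gives a partition $(\wt X_1,\wt X_2)$ of $E(H)$, where $X_1$ and $X_2$ are unions of
parts and $\wt X_a\subseteq\cl_H(S_a)$ for each $a$. Let
$\ell'=\lambda_H(\wt X_1)=\lambda_M(X_1)$. As $\wt X_2$ is spanning in
$H\dcon\wt X_1$, Lemma~\ref{enr} gives
\[\ell\ge\sqcap_H(\wt X_1\cup S_1,\wt X_2)=\ell'+r_{H\dcon\wt X_1}(S_1).\]
Hence $\ell'\le\ell$, and by symmetry $r_H(S_a)\le r_H(\wt X_a)+\ell-\ell'$ for both
values of $a$.

If $\ell'\le1$, then $|X_a|\le\ell'$ for some $a$, since $M$ is $3$-connected. This
gives $r_H(S_a)\le\ell$. If $\ell'=2$, then since $t$ has type (C), some $X_a$ is a
branch or has at most three elements. In either case $r_H(S_a)\le r_H(\wt X_a)\le3$.
\end{subproof}

Let $H_0$ be a simplification of $H$. Restoring parallel elements to a partition of
$E(H_0)$ changes neither its connectivity nor the ranks of its sides. So, by
\ref{vertical}, the matroid $H_0$ is $3$-connected and has no partition as in
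Corollary~\ref{basic}. It is therefore graphic, cographic or isomorphic to $R_{10}$.

The simplification of any finite minor of $H$ is isomorphic to a minor of $H_0$, so in
the first two cases $H$ is graphic or cographic. In the last case $H$ has no triangle,
so there are no branches at $t$, and $H=M=H_0$.
\end{proof}

We can now prove our main result.

\begin{proof}[Proof of Theorem~\ref{main}]
The statement about $3$-connected matroids follows from Theorem~\ref{decomp} with
$j=2$, Corollary~\ref{markers}, and Lemmas~\ref{typeab} and~\ref{typec}.

Suppose next that $M$ is connected. Let $(T,\tau)$ be given by Theorem~\ref{decomp} with
$j=1$. Choose markers, and let $H_v$ be the torso at each node $v$. Each $H_v$ is
graphic, cographic or $3$-connected. By the previous paragraph, or by using a one-node
tree, $H_v$ has a tree-decomposition $(T_v,\tau_v)$ over $3$-sums with torsos of the
required kinds.

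For each edge $vw$ of $T$, let $x_{vw}\in E(H_v)$ be the element that marks the branch
at $v$ in the direction of $w$. Form a tree $T'$ from the disjoint union of the $T_v$ by
joining $\tau_v(x_{vw})$ to $\tau_w(x_{wv})$ for each edge $vw$. Map each $e\in E$ to
$\tau_v(e)$, where $v=\tau(e)$.

The sides of the joining edges are those of the edges of $T$, and they keep their
markers. A side $F$ of an edge of $T'$ that lies in $T_v$ is a union of parts at $v$,
and $\wt F$ is the corresponding side in $H_v$. Lemma~\ref{torso} gives
$\lambda_M(F)=\lambda_{H_v}(\wt F)=2$. By Lemma~\ref{tight}, the markers of the branches
at $v$ inside $F$ combine with the marker of $\wt F$ to give a marker for $F$. With
these markers, the torso at each node of $T_v$ is the same in $T'$ as in
$(T_v,\tau_v)$. So $T'$ gives the required decomposition.

In general, decompose each component of $M$, and join one node of each resulting tree to
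a new node. The new edges have connectivity zero. We extend each marker by deleting the
elements of the other components on its side, and mark the sides of the new edges by
deleting them entirely. The new node has an empty torso, and the other torsos are
unchanged.
\end{proof}

\end{document}
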